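\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,lmodern}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{stated}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\newcommand{\M}{\mathbb{M}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ho}{\mathrm{Ho}_{\infty}}
\newcommand{\sPsh}{\mathbf{sPsh}}
\newcommand{\inj}{\mathrm{inj}}

\title{On small fibrations, relatively compact maps\\ and strict Tarski universes}
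\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in every Cisinski model category the $\kappa$-small fibrations over a fibrant base present exactly the relatively $\kappa$-compact maps of the underlying quasi-category. If the model category is right proper, the base may be arbitrary. The range of cardinals $\kappa$ is explicit and cannot be enlarged. The corresponding statement for all combinatorial model categories is false, even for a model of spaces. As an application, every right proper Cisinski model category that presents an $\infty$-topos has strict univalent universes, and these present its object classifiers.
\end{abstract}

\section{Introduction}

A map is \emph{relatively $\kappa$-compact} if its pullback to any $\kappa$-compact object is $\kappa$-compact. For a combinatorial model category $\M$, this definition can be read in two ways. In the ordinary category $\M$ it singles out the small fibrations, which Tarski universes classify. In the underlying quasi-category $\Ho(\M)$ it singles out the maps which object classifiers classify (\cite[Section 6.1.6]{htt}). Stenzel proved that the two readings agree when $\M$ is a left exact left Bousfield localization of the injective model structure on simplicial presheaves, and $\kappa$ is sharply larger than an unspecified cardinal (\cite[Theorem 3.21]{stenzel}). For arbitrary localizations of the projective and injective model structures he proved the same for fibrations between fibrant objects (\cite[Theorem 3.15, Proposition 3.19]{stenzel}). He left the case of a general combinatorial model category open (\cite[Remark 3.17]{stenzel}).

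We prove the comparison for all \emph{Cisinski model categories}, that is, for all cofibrantly generated model structures on Grothendieck toposes whose cofibrations are the monomorphisms. Every such model category is \emph{$\lambda$-bounded} for some infinite cardinal $\lambda$ (Definition~\ref{defbounded}). For instance, a localization $\mathcal{L}_T\sPsh(\mathbf{C})_{\inj}$ is $\lambda$-bounded as soon as $\mathbf{C}$ and the domains and codomains of the maps in $T$ have at most $\lambda$ simplices. We write $\lambda^+\ll\kappa$ if $\mu^{\lambda}<\kappa$ for all $\mu<\kappa$. Our main result is the following.

\begin{stated}{Theorem~\ref{thmmain}}
Let $\M$ be a $\lambda$-bounded Cisinski model category and $\kappa$ an infinite regular cardinal with $\lambda^+\ll\kappa$. Let $p\colon X\to Y$ be a fibration, and assume that $Y$ is fibrant or that $\M$ is right proper. Then $p$ is relatively $\kappa$-compact in $\Ho(\M)$ if and only if there are a $\kappa$-small fibration $P\to Y$ and a weak equivalence $P\to X$ over $Y$.
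\end{stated}

Left exact localizations are right proper, so this contains \cite[Theorem 3.21]{stenzel}, now with a prescribed base and an explicit bound. None of the three hypotheses can be dropped.
\begin{enumerate}
\item For each $\lambda$ there is a poset of cardinality $\lambda$ over which the comparison holds at an uncountable regular $\kappa$ if and only if $\lambda^+\ll\kappa$ (Theorem~\ref{thmsharp}).
\item If $Y$ is not fibrant and $\M$ is not right proper, a monic fibration $X\to Y$ can fail to be relatively $\kappa$-compact in $\Ho(\M)$ (Example~\ref{exproper}).
\item There is a combinatorial model category, Quillen equivalent to simplicial sets, in which the comparison fails at every uncountable regular $\kappa$ (Theorem~\ref{thmcounter}). So the case left open in \cite{stenzel} has a negative answer.
\end{enumerate}

The same method turns the correspondence between object classifiers and weak universes in \cite[Corollary 4.1]{stenzel} into one with strict universes.

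\begin{stated}{Theorem~\ref{thmuniverse}}
Let $\M$ be a right proper $\lambda$-bounded Cisinski model category and $\kappa$ an infinite regular cardinal with $\lambda^+\ll\kappa$. A map in $\Ho(\M)$ classifies the relatively $\kappa$-compact maps if and only if it is presented by a univalent, strictly universal $\kappa$-small fibration with fibrant base. If $\Ho(\M)$ is an $\infty$-topos, such a fibration exists.
\end{stated}

The closest earlier result is Shulman's \cite[Theorem 5.22]{shulmanall}, on which recent work such as \cite{crs,petrowitsch} builds. It requires a simplicial enrichment and a locally representable, relatively acyclic notion of fibred structure for the fibrations. For injective model structures, Shulman obtains the latter from a cobar construction. Theorem~\ref{thmuniverse} needs neither, and its proof does not use \cite{shulmanall}.

In Section~\ref{secmodels} we show that small replacements of a given fibration can be extended along monomorphisms and glued. The extension step is Voevodsky's equivalence extension argument (\cite{kl}; see also \cite[Theorem 3.1]{shulmanreedy}, \cite[Remark 2.19]{cisinskiuniv} and \cite{sattler}), run with the subobject classifier as an interval, as in \cite{cisinskitopos}. The gluing step replaces the minimal fibrations, poset presentations and cobar constructions used in \cite{stenzel}. In Section~\ref{seccompact} we deduce the comparison and give the counterexamples. In Section~\ref{secuniverses} we combine gluing with the small object argument for universes from \cite[Theorem 3.2]{shulmanreedy} (see also \cite{gss}).

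\section{Small models of fibrations}\label{secmodels}

Let $\M$ be a Cisinski model category, regarded as the category of sheaves on a small site $\mathbb{C}$. We write $|\mathbb{C}|$ for the number of arrows of $\mathbb{C}$, and $|X|=\sum_{c}|X(c)|$ for a presheaf $X$. A sheaf is \emph{$\lambda$-generated} if it is the sheafification of a presheaf $X$ with $|X|\leq\lambda$. The pullback of $X\to Y$ along a map $B\to Y$ is denoted by $X_B\to B$, and similarly for maps over $Y$.

\begin{definition}\label{defbounded}
Let $\lambda$ be an infinite cardinal. We call $\M$ \emph{$\lambda$-bounded} if $\mathbb{C}$ can be chosen with $|\mathbb{C}|\leq\lambda$, together with a set $\mathcal{J}$ of acyclic cofibrations between $\lambda$-generated sheaves, such that every map with fibrant codomain and the right lifting property against $\mathcal{J}$ is a fibration.
\end{definition}

Taking for $\mathcal{J}$ any generating set of acyclic cofibrations shows that $\M$ is $\lambda$-bounded for all large $\lambda$.

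\begin{notation}\label{notation}
Unless stated otherwise, $\M$ is $\lambda$-bounded and $\kappa$ is an infinite regular cardinal with $\lambda^+\ll\kappa$. In particular $\lambda^+\leq 2^{\lambda}<\kappa$. A sheaf $X$ is \emph{$\kappa$-small} if $|X|<\kappa$. A map $X\to Y$ is \emph{$\kappa$-small} if all fibres of all the functions $X(c)\to Y(c)$ have cardinality less than $\kappa$. From now on, ``small'' sheaves and maps are the $\kappa$-small ones.
\end{notation}

Small maps are closed under pullback and composition, and $f$ is small whenever $gf$ is.

\begin{lemma}\label{lemsize}\mbox{}
\begin{enumerate}
\item Small objects are closed under subobjects, quotients, finite limits and colimits of size less than $\kappa$. Every object is the $\kappa$-directed union of its small subobjects. The small objects are the $\kappa$-compact objects of $\M$, and the small maps are the relatively $\kappa$-compact maps of $\M$.
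\item If $(Y_i\to Y)$ is jointly epic and each $X_{Y_i}\to Y_i$ is small, then $X\to Y$ is small.
\item If $j\colon A\to B$ is monic and $P\to A$ is small, then the dependent product $j_*P\to B$ is small.
\item A map between small objects factors through a small object as a cofibration followed by an acyclic fibration. If its codomain is fibrant, it also factors through a small object as an acyclic cofibration followed by a fibration.
\end{enumerate}
\end{lemma}

\begin{proof}
By the assumptions on $\kappa$, a product of at most $\lambda$ sets of cardinality less than $\kappa$ has cardinality less than $\kappa$. There are at most $2^{\lambda}$ sieves in $\mathbb{C}$. So the plus construction, and hence sheafification, preserves the condition $|X|<\kappa$. This gives the first two sentences of Part 1. The sheaf condition involves limits of size at most $\lambda$, so $\lambda^+$-filtered colimits of sheaves are computed sectionwise, and small objects are $\kappa$-compact. Conversely, a $\kappa$-compact object is a retract of one of its small subobjects. The pullback of a small map to a small object is small by regularity. Conversely, the fibre over $y\in Y(c)$ embeds into the pullback along the corresponding map from the sheafified representable.

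In Part 2, a section $y\in Y(c)$ lifts to the $Y_i$ on a covering sieve, and the fibre over $y$ embeds into the product of the fibres over its restrictions to that sieve. In Part 3, the fibre of $j_*P$ over $b\in B(c)$ embeds into the product of the fibres of $P$ over those restrictions of $b$ which lie in $A$.

For Part 4, let $X\to Y$ be a map between small objects. The subobject classifier $\Omega$ is small. So by Part 3 the partial map classifier $\tilde X$, which is the dependent product of $X$ along $\top\colon 1\to\Omega$, is small. It is injective and contains $X$, so $X\to\tilde X\times Y\to Y$ is the first factorization. For the second, note that $\mathcal{J}$ has at most $2^{\lambda}$ elements up to isomorphism. A $\lambda$-generated sheaf is small and $\lambda^+$-compact, and has fewer than $\kappa$ maps to any small sheaf. So the small object argument for $\mathcal{J}$ stops after $\lambda^+$ steps, and attaches fewer than $\kappa$ small cells in each step.
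\end{proof}

\begin{remark}\label{remfiltration}
Let $A\subseteq B$, and let $(B_{\alpha})$ be a well-ordered family of subobjects with union $B$, for instance the small ones. The subobjects $D_{\alpha}=A\cup\bigcup_{\beta<\alpha}B_{\beta}$ form a continuous chain from $A$ to $B$, and $D_{\alpha+1}$ is the pushout of $D_{\alpha}$ and $B_{\alpha}$ along their intersection. In particular, the cofibrations are generated by the monomorphisms between small objects.
\end{remark}

Let $I=\Omega$, with its two disjoint points $0=\bot$ and $1=\top$, and let $\partial I=\{0\}\sqcup\{1\}$. Since $\Omega$ is injective, every projection $I\times X\to X$ is an acyclic fibration. By two-out-of-three, for any monomorphism $S\subseteq T$ the inclusion
\begin{equation}\label{eqbox1}
(\{0\}\times T)\cup(I\times S)\hookrightarrow I\times T
\end{equation}
is an acyclic cofibration. If $S\subseteq T$ is acyclic, then for the same reason so is
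\begin{equation}\label{eqbox2}
(\partial I\times T)\cup(I\times S)\hookrightarrow I\times T.
\end{equation}

Given $P\subseteq X$ over $Y$, a \emph{deformation of $X$ onto $P$} is a map $h\colon I\times X\to X$ over $Y$ such that $h_0$ is the identity, $h_1$ factors through $P$, and $h$ is the constant homotopy on $P$. Deformations pull back along any map to $Y$. If a deformation exists, then $P\to X$ is a weak equivalence and $P\to Y$ is a retract of $X\to Y$. In that case $P\to Y$ is a fibration whenever $X\to Y$ is.

\begin{lemma}\label{lemdeform}
Let $P\subseteq X$ be an acyclic cofibration between fibrations over $B$, and let $A\subseteq B$. Every deformation $h$ of $X_A$ onto $P_A$ extends to a deformation of $X$ onto $P$. In particular, taking $A=\emptyset$, a deformation of $X$ onto $P$ exists.
\end{lemma}

\begin{proof}
Put $S=P\cup X_A$. The inclusion $P\to S$ is a pushout of the acyclic cofibration $P_A\to X_A$, so $S\to X$ is an acyclic cofibration. The homotopy $h$ and the constant homotopy on $P$ define a map $k\colon I\times S\to X$ whose end $k_1$ factors through $P$. Since $P\to B$ is a fibration, $k_1$ extends to a map $r\colon X\to P$ over $B$. The identity of $X$, the map $r$ and the homotopy $k$ define a map $(\partial I\times X)\cup(I\times S)\to X$ over $B$. It extends to $I\times X$ by (\ref{eqbox2}).
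\end{proof}

\begin{definition}
Let $p\colon X\to Y$ be a fibration and $B\to Y$ a map. A \emph{small model} of $p$ over $B$ is a small fibration $P\to B$ together with a weak equivalence $w\colon P\to X_B$ over $B$. An isomorphism of small models is an isomorphism over $X_B$.
\end{definition}

Pullback along any map is a right Quillen functor between slices. Hence small models pull back to small models, by Ken Brown's lemma.

\begin{lemma}\label{lemextend}
Let $p\colon X\to B$ be a fibration which has a small model over $B$, and let $A\subseteq B$. Then every small model $(P,w)$ of $p$ over $A$ is isomorphic to the restriction of a small model over $B$.
\end{lemma}

\begin{proof}
Let $Q\to B$ be a small model. Both $Q$ and $X$ are bifibrant in $\M/B$, so there is a weak equivalence $e\colon X\to Q$ over $B$. Put $v=e_Aw\colon P\to Q_A$. Let $j\colon Q_A\to Q$ be the inclusion and let $\bar v\colon\bar P\to Q$ be the dependent product $j_*(v)$. Since $j$ is monic, $\bar v$ restricts to $v$ over $A$. The map $v$ is small, so $\bar P\to B$ is small by Lemma~\ref{lemsize}.3.

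We show that $\bar P\to B$ is a fibration and that $\bar v$ is a weak equivalence. Factor $v$ as an acyclic cofibration $P\to P'$ followed by an acyclic fibration $P'\to Q_A$, and put $Q'=j_*P'$. As $j^*$ preserves monomorphisms, $Q'\to Q$ is an acyclic fibration. We have $Q'_A=P'$ and $\bar P\subseteq Q'$. By adjunction, a map $Z\to Q'$ factors through $\bar P$ if and only if its restriction $Z_A\to P'$ factors through $P$. Choose a deformation $h$ of $P'$ onto $P$ by Lemma~\ref{lemdeform}. Since $P'\cap\bar P=P$, the identity of $Q'$, the homotopy $h$ and the constant homotopy on $\bar P$ define a map
\[(\{0\}\times Q')\cup\big(I\times(P'\cup\bar P)\big)\to Q'\]
over $B$. By (\ref{eqbox1}) it extends to a map $H\colon I\times Q'\to Q'$ over $B$. Over $A$ the end $H_1$ is $h_1$, so $H_1$ factors through $\bar P$. Thus $H$ is a deformation of $Q'$ onto $\bar P$, which proves both claims.

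Finally, factor $e$ as an acyclic cofibration $i\colon X\to Z$ followed by an acyclic fibration $t\colon Z\to Q$. Since $p$ is a fibration, $i$ has a retraction $r$ over $B$. Lifting the monomorphism $P\to\bar P$ against $t$ gives a map $l\colon\bar P\to Z$ with $tl=\bar v$ and $l|_P=iw$. Then $rl\colon\bar P\to X$ is a weak equivalence over $B$ which restricts to $w$.
\end{proof}

Being a fibration is not a local condition in general. The next lemma shows that small models glue nevertheless, because the given fibration $p$ provides an ambient object to retract from.

\begin{lemma}\label{lemglue}
Let $p\colon X\to Y$ be a fibration, and let $D\to Y$ be given in one of the following two ways.
\begin{enumerate}
\item $D=C\cup_AB$ is a pushout over $Y$ with $A\to B$ monic. We are given small models of $p$ over $B$ and $C$, and an isomorphism between their pullbacks to $A$.
\item $D$ is the colimit of a continuous well-ordered chain of monomorphisms $(D_{\alpha})$ over $Y$. We are given small models of $p$ over the $D_{\alpha}$, coherently identified with the restrictions of the later ones.
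\end{enumerate}
Then the colimit of the given small models is a small model over $D$ which pulls back to the given ones.
\end{lemma}

\begin{proof}
Let $w\colon P\to X_D$ be the colimit. In a Grothendieck topos both kinds of colimit are van Kampen (see \cite[Section 3]{shulmanreedy}), so $w$ pulls back to the given small models. Hence $P\to D$ is small by Lemma~\ref{lemsize}.2. Factor $w$ as a monomorphism $P\to X'$ followed by an acyclic fibration $X'\to X_D$. Both classes of maps are stable under pullback. So over $B$ and $C$, respectively over each $D_{\alpha}$, the inclusion $P\subseteq X'$ is an acyclic cofibration between fibrations.

Since $X'\to D$ is a fibration, it suffices to construct a deformation of $X'$ onto $P$. In the first case, choose one over $C$, pull it back to $A$, and extend the result to $B$ by Lemma~\ref{lemdeform}. The two deformations glue, because $I\times X'$ is the pushout of $I\times X'_C$ and $I\times X'_B$ along $I\times X'_A$. In the second case, choose compatible deformations over the $D_{\alpha}$ by recursion, using Lemma~\ref{lemdeform} at successors and unions at limits. Their union is a deformation over $D$.
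\end{proof}

\begin{proposition}\label{proplocal}
Let $p\colon X\to Y$ be a fibration, and let $Y$ be a union of subobjects over each of which $p$ has a small model. Then $p$ has a small model over $Y$.
\end{proposition}

\begin{proof}
Well-order the subobjects as $(B_{\alpha})$ and put $D_{\alpha}=\bigcup_{\beta<\alpha}B_{\beta}$. We construct compatible small models over the $D_{\alpha}$ by recursion. Given the one over $D_{\alpha}$, restrict it to $D_{\alpha}\cap B_{\alpha}$, extend the result to $B_{\alpha}$ by Lemma~\ref{lemextend}, and glue by Lemma~\ref{lemglue}.1. At limits use Lemma~\ref{lemglue}.2.
\end{proof}

\section{Compactness in Cisinski model categories}\label{seccompact}

Write $\cM=\Ho(\M)$. A map of $\M$ \emph{presents} a map of $\cM$ if the two are equivalent as objects of $\cM^{[1]}$. Recall that homotopy limits and colimits in $\M$ compute limits and colimits in $\cM$, and that $\Ho(\M^{\mathbb{I}})\simeq\cM^{\mathbb{I}}$ for every small category $\mathbb{I}$ (\cite[Propositions 1.3.4.23--25]{ha}). The strict pullback of a fibration is a homotopy pullback if the three given objects are fibrant, or if $\M$ is right proper.

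We begin with objects. For unspecified large $\kappa$, Proposition~\ref{propobjects} is known (\cite{luriemo}, \cite[Corollary 3.16]{stenzel}, building on \cite{dugger}). We include a proof because we need it in the full range of Notation~\ref{notation}.

\begin{lemma}\label{lemdirected}
All $\kappa$-directed colimits in $\M$ are homotopy colimits, and the fibrant objects are closed under them.
\end{lemma}

\begin{proof}
By Remark~\ref{remfiltration}, acyclic fibrations are detected by lifting against maps between $\kappa$-compact objects. So they are closed under $\kappa$-directed colimits. Applying this to a projective cofibrant replacement of a diagram gives the first claim. The second holds because fibrant objects are detected by lifting against $\mathcal{J}$.
\end{proof}

\begin{proposition}\label{propobjects}
An object of $\cM$ is $\kappa$-compact if and only if it is presented by a small object of $\M$. The $\kappa$-compact objects of $\cM$ are closed under pullbacks.
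\end{proposition}

\begin{proof}
Let $A$ be small. By Lemma~\ref{lemsize}.1 and \ref{lemsize}.4, the inductive construction of a Reedy cofibrant replacement gives a cosimplicial resolution $A^{\bullet}$ of $A$ with small terms. On fibrant objects, $\mathrm{Hom}(A^{\bullet},-)$ computes the mapping space out of $A$. To test $\kappa$-compactness it suffices to consider diagrams indexed by $\kappa$-directed posets (\cite[Section 5.3.1]{htt}), and we may take these to be strict diagrams of fibrant objects. By Lemma~\ref{lemdirected}, the strict colimit of such a diagram is fibrant and is its colimit in $\cM$. The functor $\mathrm{Hom}(A^{\bullet},-)$ preserves this colimit, and directed colimits of simplicial sets are homotopy colimits. So $A$ is $\kappa$-compact in $\cM$.

Conversely, let $X$ be fibrant, and $\kappa$-compact in $\cM$. By Lemma~\ref{lemdirected} its identity factors in $\cM$ through a small subobject, and hence through a small fibrant replacement $Z$ of that subobject. So there are maps $s\colon X\to Z$ and $r\colon Z\to X$ in $\M$ with $rs$ homotopic to the identity. Consider the sequence $X\to Z\to X\to Z\to\cdots$. By cofinality its homotopy colimit is $X$, and it is also the homotopy colimit of $Z\xrightarrow{sr}Z\xrightarrow{sr}\cdots$. By Lemma~\ref{lemsize}.4 the latter sequence is equivalent to a sequence of monomorphisms between small objects. Its union is a small object presenting $X$.

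Finally, by Lemma~\ref{lemsize}.4 a cospan of $\kappa$-compact objects is presented by a cospan of small fibrant objects with one leg a fibration. The strict pullback is small and is a homotopy pullback.
\end{proof}

\begin{theorem}\label{thmmain}
Let $\M$ be a $\lambda$-bounded Cisinski model category and $\kappa$ an infinite regular cardinal with $\lambda^+\ll\kappa$. Let $p\colon X\to Y$ be a fibration, and assume that $Y$ is fibrant or that $\M$ is right proper. Then $p$ is relatively $\kappa$-compact in $\Ho(\M)$ if and only if there are a $\kappa$-small fibration $P\to Y$ and a weak equivalence $P\to X$ over $Y$.
\end{theorem}

\begin{proof}
Suppose that $p$ has a small model. We may assume that $p$ itself is small. Let $Z\to Y$ be a map in $\cM$ with $Z$ $\kappa$-compact. By Lemma~\ref{lemdirected} it factors through a small subobject $B\subseteq Y$. If $\M$ is right proper, put $B'=B$. Otherwise choose an acyclic cofibration $B\to B'$ with $B'$ small and fibrant, and extend the inclusion of $B$ to a map $B'\to Y$. In both cases $X_{B'}$ is small and is a homotopy pullback. So the pullback of $p$ to $Z$ in $\cM$ is $Z\times_{B'}X_{B'}$, which is $\kappa$-compact by Proposition~\ref{propobjects}.

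Conversely, let $p$ be relatively $\kappa$-compact in $\cM$, and first let $Y$ be fibrant. Given a small subobject $B\subseteq Y$, choose $B\to B'\to Y$ with $B'$ small and fibrant as before. Then $X_{B'}$ is fibrant, and it is $\kappa$-compact in $\cM$. By Proposition~\ref{propobjects} there is a weak equivalence $Z\to X_{B'}$ with $Z$ small. Factor $Z\to B'$ as an acyclic cofibration $Z\to Q$ followed by a fibration $Q\to B'$, with $Q$ small. Lifting against $X_{B'}\to B'$ gives a weak equivalence $Q\to X_{B'}$ over $B'$. So $p$ has a small model over $B'$, and hence over $B$. By Proposition~\ref{proplocal} it has a small model over $Y$.

Now let $\M$ be right proper and $Y$ arbitrary. Choose a fibrant replacement $Y\to Y'$, and factor $X\to Y'$ as an acyclic cofibration followed by a fibration $p'\colon X'\to Y'$. Then $p'$ has a small model over $Y'$ by the previous paragraph, and hence one over $Y$. By right properness $X\to X'_Y$ is a weak equivalence between fibrations over $Y$. Composing with a homotopy inverse over $Y$ gives a small model of $p$.
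\end{proof}

Every map of $\cM$ is presented by a fibration between fibrant objects. So we obtain the comparison in the form stated in \cite{stenzel}.

\begin{corollary}\label{cormain}
A map of $\cM$ is relatively $\kappa$-compact if and only if it is presented by a $\kappa$-small fibration between fibrant objects. If $\M$ is right proper, the words ``between fibrant objects'' may be omitted.\qed
\end{corollary}

\subsection{The injective case}

\begin{corollary}\label{corinj}
Let $\lambda$ be an infinite cardinal, $\mathbf{C}$ a simplicial category whose hom-objects have at most $\lambda$ simplices in total, and $T$ a set of maps between simplicial presheaves with at most $\lambda$ simplices in total. Then $\M=\mathcal{L}_T\sPsh(\mathbf{C})_{\inj}$ is $\lambda$-bounded, and it is right proper if the localization is left exact. Hence Theorem~\ref{thmmain} and Corollary~\ref{cormain} apply to $\M$ for all infinite regular $\kappa$ with $\lambda^+\ll\kappa$.
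\end{corollary}

\begin{proof}
The functors $X\mapsto X(c)_n$ are represented by the objects $yc\otimes\Delta^n$, preserve colimits, and jointly reflect isomorphisms. So the underlying category is the presheaf topos on the full subcategory of these objects, which has at most $\lambda$ arrows. Smallness has its usual pointwise meaning.

Let $\mathcal{J}_0$ be a set of representatives for the injective acyclic cofibrations between objects of cardinality at most $\lambda$. It generates all injective acyclic cofibrations by the bounded cofibration argument of \cite{jardine}, which we recall. A map $K\to L$ of simplicial sets is a weak equivalence if and only if every square from $\partial\Delta^n\subseteq\Delta^n$ to $\mathrm{Ex}^{\infty}K\to\mathrm{Ex}^{\infty}L$ has a lift up to relative homotopy. Let $A\subseteq B$ be an injective acyclic cofibration, and let $B_0\subseteq B$ be generated by one simplex. Given $B_m\subseteq B$ of cardinality at most $\lambda$, there are at most $\lambda$ such squares for the maps $(A\cap B_m)(c)\to B_m(c)$. Each is solved in $A(c)\to B(c)$ using finitely many simplices. Let $B_{m+1}$ be generated by $B_m$ and these simplices, and put $B'=\bigcup_mB_m$. Then $A\cap B'\to B'$ lies in $\mathcal{J}_0$ up to isomorphism, and $A\cup B'\to B$ is again acyclic. Transfinite iteration exhausts $B$.

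Replace each map in $T$ by the inclusion of its domain into its mapping cylinder. Let $\mathcal{J}$ consist of $\mathcal{J}_0$ and the pushout products of these inclusions with the maps $\partial\Delta^n\subseteq\Delta^n$. A map with fibrant codomain and the right lifting property against $\mathcal{J}$ is an injective fibration between $T$-local injectively fibrant objects. It is therefore a fibration in $\M$ (\cite[Proposition 3.3.16]{hirschhorn}).

Finally, a pullback along a fibration of $\M$ is a homotopy pullback in the injective model structure. A left exact localization preserves it, which gives right properness.
\end{proof}

\subsection{The range of cardinals and the choice of base}

In the next theorem $\kappa$ is not subject to Notation~\ref{notation}. A $\kappa$-small map is still one with fibres of cardinality less than $\kappa$.

\begin{theorem}\label{thmsharp}
Let $\lambda$ be an infinite cardinal, and let $\mathbb{P}$ be the poset consisting of a greatest element $\top$ and $\lambda$ pairwise incomparable elements below it. Let $\M=\sPsh(\mathbb{P})_{\inj}$, and let $\kappa$ be an uncountable regular cardinal. Then every relatively $\kappa$-compact map of $\Ho(\M)$ is presented by a $\kappa$-small fibration if and only if $\lambda^+\ll\kappa$.
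\end{theorem}

\begin{proof}
One direction is Corollary~\ref{corinj}. For the other, choose an infinite cardinal $\mu<\kappa$ with $\mu^{\lambda}\geq\kappa$, and a group $G$ of cardinality $\mu$. Let $f\colon BG\to 1$ be the map of constant presheaves. Its pullback to an object $Z$ is the colimit of the constant diagram with value $Z$ on the $\kappa$-small simplicial set $BG$. As $\kappa$-compact objects are closed under $\kappa$-small colimits, $f$ is relatively $\kappa$-compact.

Let $p\colon X\to Y$ be any fibration presenting $f$. We do not assume that $Y$ is fibrant. All values of $Y$ are weakly contractible, so we may choose a vertex of $Y(\top)$, that is, a map $1=y\top\to Y$. The fibre $F$ of $p$ over it is injectively fibrant, and all its values are equivalent to $BG$. The monomorphism $\coprod_{i\neq\top}yi\to y\top$ induces a Kan fibration
\[F(\top)\to\prod_{i\neq\top}F(i).\]
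Fix a vertex $x$ of $F(\top)$. There are at least $\mu^{\lambda}$ loops at the image of $x$, and each lifts to an edge starting at $x$. So $F(\top)$ has at least $\kappa$ edges, and $p$ is not $\kappa$-small.
\end{proof}

By K\"onig's theorem, the comparison thus fails at every cardinal $\aleph_{\alpha+\omega+1}$, already for presheaves on a countable poset. So the convention of \cite{stenzel} that ``sufficiently large'' means ``sharply larger than a given cardinal'' cannot be replaced by the ordinary meaning of the phrase.

\begin{example}\label{exproper}
Let $\M$ be the localization of the category of pairs of simplicial sets at the single map $t\colon(\emptyset,\ast)\to(\ast,\ast)$. It is $\aleph_0$-bounded; let $\aleph_1\ll\kappa$. A pair of Kan complexes $(X_1,X_2)$ is local if and only if the projection $X_1\times X_2\to X_2$ is an equivalence, that is, if $X_2$ is empty or $X_1$ is contractible. So $(\ast,\emptyset)\to(\ast,\ast)$ is a fibration in $\M$. Let $Z$ be a set of cardinality $\kappa$. The pullback
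\[p\colon(Z,\emptyset)\to(Z,\ast)\]
of this fibration is a monic, hence $\kappa$-small, fibration. Its codomain is equivalent in $\M$ to the terminal object, which is $\kappa$-compact. Its domain is not $\kappa$-compact in $\cM$, because the objects $(K,\emptyset)$ form a copy of the quasi-category of spaces which is closed under colimits. So $p$ is not relatively $\kappa$-compact in $\cM$.
\end{example}

\subsection{The combinatorial case}

\begin{theorem}\label{thmcounter}
There is a combinatorial model category $\mathbb{N}$, Quillen equivalent to simplicial sets and with all objects fibrant, which has the following property. For every uncountable regular cardinal $\kappa$, some relatively $\kappa$-compact map of $\Ho(\mathbb{N})$ is not presented by any fibration that is relatively $\kappa$-compact in $\mathbb{N}$.
\end{theorem}

We obtain $\mathbb{N}$ from simplicial groupoids by adding data which the weak equivalences ignore, but which is forced to be large. Let $\mathbb{G}$ be the category of small simplicially enriched groupoids with the Dwyer--Kan model structure (\cite{dk}, \cite[Theorem 2.2]{bergner}). Its weak equivalences are the functors which are bijective on components and weak equivalences on hom-objects. Its fibrations are the functors which are Kan fibrations on hom-objects and along which arrows of degree $0$ lift. It is cofibrantly generated, all its objects are fibrant, and it is Quillen equivalent to simplicial sets via the classifying space functor.

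An object of $\mathbb{N}$ is a triple $(G,J,j)$ consisting of an object $G$ of $\mathbb{G}$, a pointed simplicial set $J$, and a simplicial map $j_x\colon G(x,x)\times G(x,x)\to J$ for each object $x$ of $G$. We require for all $n$ and all $a,b,g,g'\in G(x,x)_n$ that
\begin{gather}
j_x(1,g)=\ast,\label{eqlaw1}\\
j_x(a,g)=j_x(a,g')\quad\Longrightarrow\quad g(bab^{-1})g^{-1}=g'(bab^{-1})g'^{-1}.\label{eqlaw2}
\end{gather}
A morphism is a simplicial functor together with a pointed map, commuting with the maps $j_x$. This is the category of models of a finite limit theory. So it is locally finitely presentable, with limits and filtered colimits computed on underlying sets (\cite{ar}).

\begin{lemma}\label{lemtransfer}
The forgetful functor $R\colon\mathbb{N}\to\mathbb{G}$ creates the weak equivalences and fibrations of a combinatorial model structure on $\mathbb{N}$, and it is a right Quillen equivalence.
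\end{lemma}

\begin{proof}
For $G\in\mathbb{G}$, let $J$ be obtained from $\ast\sqcup\coprod_xG(x,x)\times G(x,x)$ by identifying all pairs $(1,g)$ with $\ast$. The canonical maps $j_x$ satisfy (\ref{eqlaw2}), since $j_x(a,g)=j_x(a,g')$ only if $a=1$ or $g=g'$. This defines a left adjoint $L$ of $R$ whose unit is the identity.

All objects of $\mathbb{G}$ are fibrant. So by Quillen's path object argument (\cite[Section II.4]{quillen}, \cite[Sections 2.5--2.6]{bm}), the transferred model structure exists provided that every diagonal in $\mathbb{N}$ factors as a weak equivalence followed by a fibration.

Let $(G,J,j)\in\mathbb{N}$. Define $PG\in\mathbb{G}$ to have as objects the arrows $u\colon x\to y$ of degree $0$ in $G$. For a second such arrow $u'\colon x'\to y'$, put $PG(u,u')=G(x,x')^{\Delta^1}$. Define functors $p_0,p_1\colon PG\to G$ by
\[p_0u=x,\qquad p_1u=y,\qquad p_0\gamma=\gamma(0),\qquad p_1\gamma=u'\gamma(1)u^{-1}.\]
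The functor $(p_0,p_1)$ is a Kan fibration on hom-objects, because the hom-objects of $G$ are Kan complexes. A pair of arrows $a\colon x\to x'$, $b\colon y\to y'$ of degree $0$ lifts to the constant path at $a$, regarded as an arrow from $u$ to $bua^{-1}$. So $(p_0,p_1)$ is a fibration. Identities and constant paths define a weak equivalence $s\colon G\to PG$ with $p_0s=p_1s=1$.

Equip $PG$ with the pointed simplicial set $J^{\Delta^1}\times J$ and the maps
\[j'_u(\alpha,\gamma)=\big(j_x^{\Delta^1}(\alpha,\gamma),\ j_y(p_1\alpha,p_1\gamma)\big).\]
Condition (\ref{eqlaw1}) is clear, and (\ref{eqlaw2}) follows by applying (\ref{eqlaw2}) for $G$ pointwise to the first component. The functors $p_0$, $p_1$ and $s$ become morphisms of $\mathbb{N}$ via $(\varphi,z)\mapsto\varphi(0)$, $(\varphi,z)\mapsto z$ and $z\mapsto(\mathrm{const}_z,z)$, respectively. This is the required factorization.

Since $R$ creates weak equivalences and the unit is invertible, $(L,R)$ is a Quillen equivalence.
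\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcounter}]
For an infinite cardinal $\mu<\kappa$, let $V_{\mu}$ be the $\mathbb{F}_2$-vector space with basis $(e_i)_{i<\mu}$, and let the full symmetric group $\Sigma_{\mu}$ act by permuting the basis. Consider the map of spaces
\[f\colon\coprod_{\aleph_0\leq\mu<\kappa}B(V_{\mu}\rtimes\Sigma_{\mu})\longrightarrow\coprod_{\aleph_0\leq\mu<\kappa}B\Sigma_{\mu}.\]
Its fibres $BV_{\mu}$ are $\kappa$-small. The $\kappa$-compact spaces are the essentially $\kappa$-small ones (\cite[Section 5.4.1]{htt}), and they are closed under $\kappa$-small colimits. So $f$ is relatively $\kappa$-compact.

Let $p\colon(G,J,j)\to(H,K,k)$ be a fibration presenting $f$, and let $F$ be the fibre of $J\to K$ over the base point. Fix $\mu$. There is an object $x$ of $G$ such that the Kan fibration $G(x,x)\to H(px,px)$ induces the projection $V_{\mu}\rtimes\Sigma_{\mu}\to\Sigma_{\mu}$ on $\pi_0$, up to isomorphism. By path lifting, we can choose a vertex $a$ of $G(x,x)$ which represents $e_0$ and satisfies $p(a)=1$. For every vertex $g$ of $G(x,x)$, the vertex $j_x(a,g)$ is mapped to $k_{px}(1,pg)=\ast$, and so lies in $F$.

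Suppose that $j_x(a,g)=j_x(a,g')$. By (\ref{eqlaw2}), the classes of $g$ and $g'$ act in the same way on all conjugates of $e_0$, that is, on all basis vectors. So they have the same image in $\Sigma_{\mu}$. Hence $F$ has at least $|\Sigma_{\mu}|=2^{\mu}$ vertices. As this holds for all infinite $\mu<\kappa$, it has at least $\kappa$ vertices.

The pullback of $p$ to the initial object $(\emptyset,\ast)$ of $\mathbb{N}$ is $(\emptyset,F)$. This is the $\kappa$-directed union of the objects $(\emptyset,F')$ with $F'\subseteq F$ pointed and $\kappa$-small, and it is not a retract of any of them. So it is not $\kappa$-compact, and $p$ is not relatively $\kappa$-compact in $\mathbb{N}$.
\end{proof}

Relatively $\kappa$-compact fibrations are stable under pullback, and all objects of $\mathbb{N}$ are fibrant. So a classifying map for the relatively $\kappa$-compact maps of spaces cannot be presented by such a fibration in $\mathbb{N}$ either.

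\begin{remark}
It is also not enough for the underlying category to be a topos. Consider the category of functions $u\colon Z\to J$, with its coreflection $c(u)=(Z\to\mathrm{im}\,u)$ onto the surjections. Declare all maps to be fibrations, the maps inverted by $c$ to be weak equivalences, and the pushouts of maps between surjections to be cofibrations. A map $u\to u'$ factors through $u\cup_{cu}cu'$, which adjoins $J\setminus\mathrm{im}\,u$ to the codomain of $cu'$. This gives a model structure with generating cofibrations
\[(\emptyset\to\emptyset)\to(1\to 1),\qquad(2=2)\to(2\to 1),\qquad(2\to 1)\to(1\to 1).\]
Its underlying quasi-category is the category of surjections, that is, of sets with an equivalence relation. There, $(Z=Z)\to(Z\to 1)$ is monic, and so is relatively $\kappa$-compact. But every map presenting it has a fibre of cardinality at least $|Z|$ in its second component, and $|Z|$ is arbitrary.
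\end{remark}

\section{Object classifiers and strict Tarski universes}\label{secuniverses}

We return to Notation~\ref{notation}. Let $T_{\kappa}$ be the class of relatively $\kappa$-compact maps in $\cM$. A \emph{classifying map} for $T_{\kappa}$ is a terminal object in the quasi-category of maps in $T_{\kappa}$ and cartesian squares (\cite[Section 6.1.6]{htt}). We call a fibration $\pi$ \emph{univalent} if for every map $q$ of $\cM$ the space of cartesian squares $q\to\pi$ in $\cM$ is empty or contractible. See \cite[Proposition 3.8 and Section 7]{gk} for the relation to the univalence axiom.

A small fibration $\pi\colon E\to U$ is \emph{strictly universal} if for every small fibration $q\colon Q\to B$ and every $A\subseteq B$, each strict pullback square $q_A\to\pi$ extends to a strict pullback square $q\to\pi$. This is condition (2$'$) of \cite{shulmanreedy}, called realignment in \cite{gss}. For $A=\emptyset$ it says that every small fibration is a strict pullback of $\pi$.

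The following construction adapts \cite[Theorem 3.2]{shulmanreedy}. There, the glued maps are fibrations because the generating acyclic cofibrations are assumed to have representable codomains. Here Lemma~\ref{lemglue} makes that assumption unnecessary.

\begin{proposition}\label{propgeneric}
Let $p\colon X\to Y$ be a small fibration. There are an acyclic fibration $U\to Y$ and a small model $E$ of $p$ over $U$ with the following property.
\begin{itemize}
\item[$(\ast)$] Let $Q$ be a small model of $p$ over $B\to Y$, let $A\subseteq B$, let $a\colon A\to U$ be a map over $Y$, and let $\varphi\colon Q_A\cong a^*E$ be an isomorphism of small models. Then $(a,\varphi)$ extends to a map $b\colon B\to U$ over $Y$ and an isomorphism of small models $Q\cong b^*E$.
\end{itemize}
\end{proposition}

\begin{proof}
We construct a continuous chain of monomorphisms $(U_{\alpha})_{\alpha\leq\kappa}$ over $Y$, starting with $U_0=\emptyset$, together with compatible small models $E_{\alpha}$. Given $(U_{\alpha},E_{\alpha})$, consider all data $(B\to Y,Q,A,a,\varphi)$ as in $(\ast)$ with $B$ small and with $(U_{\alpha},E_{\alpha})$ in place of $(U,E)$. Up to isomorphism they form a set. Obtain $(U_{\alpha+1},E_{\alpha+1})$ by attaching all the pairs $(B,Q)$, one after another, along the respective $(a,\varphi)$. At limits take colimits. By Lemma~\ref{lemglue}, every stage is a small model of $p$. Put $(U,E)=(U_{\kappa},E_{\kappa})$.

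If $B$ is small, then $A$ is $\kappa$-compact, so $a$ factors through some $U_{\alpha}$ with $\alpha<\kappa$, and $(\ast)$ holds by construction. For general $B$, extend $(a,\varphi)$ successively along the chain of Remark~\ref{remfiltration}. This is possible because maps to $U$ and isomorphisms of sheaves glue along unions of subobjects.

It remains to show that $U\to Y$ is an acyclic fibration. Let $A\subseteq B$, let $B\to Y$ be a map, and let $a\colon A\to U$ be a map over $Y$. The fibration $X_B\to B$ is a small model of itself. So by Lemma~\ref{lemextend} the small model $a^*E$ extends to a small model over $B$. By $(\ast)$, the map $a$ extends to a map $B\to U$ over $Y$.
\end{proof}

\begin{lemma}\label{lemclassifier}
If $\M$ is right proper and $\cM$ is an $\infty$-topos, then $T_{\kappa}$ has a classifying map.
\end{lemma}

\begin{proof}
By \cite[Proposition 6.1.6.3]{htt}, it suffices to show that $T_{\kappa}$ is local and that its elements over any given object form a set up to equivalence. The latter follows from Theorem~\ref{thmmain}. In an $\infty$-topos, locality amounts to closure under coproducts and under pushouts along cartesian squares (\cite[Lemma 6.1.3.7, Definition 6.1.3.8]{htt}).

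Let $f$ be such a coproduct or pushout of maps $f_i\in T_{\kappa}$. By descent, $f$ pulls back to $f_i$ over the codomain of $f_i$. Present the codomain of $f$ by a strict coproduct, respectively by a strict pushout of two monomorphisms. This is an object $Y$ which is a union of subobjects $Y_i$ presenting the codomains of the $f_i$. By right properness, $f$ is presented by a fibration $p$ over $Y$, and the restriction of $p$ to $Y_i$ presents $f_i$. By Theorem~\ref{thmmain}, $p$ has a small model over each $Y_i$. By Proposition~\ref{proplocal} it has one over $Y$, and so $f\in T_{\kappa}$ by Theorem~\ref{thmmain} again.
\end{proof}

\begin{theorem}\label{thmuniverse}
Let $\M$ be a right proper $\lambda$-bounded Cisinski model category and $\kappa$ an infinite regular cardinal with $\lambda^+\ll\kappa$. A map in $\Ho(\M)$ classifies the relatively $\kappa$-compact maps if and only if it is presented by a univalent, strictly universal $\kappa$-small fibration with fibrant base. If $\Ho(\M)$ is an $\infty$-topos, such a fibration exists.
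\end{theorem}

\begin{proof}
Let $\pi$ be such a fibration. By Corollary~\ref{cormain} it lies in $T_{\kappa}$, and every map in $T_{\kappa}$ is presented by a small fibration. The latter is a strict pullback of $\pi$, and hence a homotopy pullback. By univalence, $\pi$ is a classifying map.

Conversely, present a classifying map by a small fibration $p\colon X\to Y$ between fibrant objects, using Corollary~\ref{cormain}. Let $\pi\colon E\to U$ be given by Proposition~\ref{propgeneric}. Since $U\to Y$ is an acyclic fibration, $U$ is fibrant and the square $\pi\to p$ is a levelwise weak equivalence. So $\pi$ presents the classifying map, and in particular it is univalent.

To prove strict universality, equip $\M^{[1]}$ with the injective model structure. All its objects are cofibrant, and $p$ is fibrant. Let $q\colon Q\to B$ be a small fibration. By right properness, a square $q\to p$ is cartesian in $\cM$ if and only if it makes $Q$ a small model of $p$ over $B$. Let $A\subseteq B$, and let a strict pullback square $q_A\to\pi$ be given. Its composite $\tau\colon q_A\to\pi\to p$ is cartesian in $\cM$.

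By Theorem~\ref{thmmain}, both $q$ and $q_A$ lie in $T_{\kappa}$. As $p$ is a classifying map, there is a square $\sigma\colon q\to p$ which is cartesian in $\cM$. Its restriction to $q_A$ is cartesian in $\cM$ as well, and so is homotopic to $\tau$. The inclusion $q_A\to q$ is a cofibration. By the homotopy extension property, we may therefore replace $\sigma$ by a homotopic square whose restriction is equal to $\tau$. This square makes $Q$ a small model of $p$ over $B$, and the given square $q_A\to\pi$ is then a pair $(a,\varphi)$ as in $(\ast)$. The extension provided by $(\ast)$ is the required strict pullback square $q\to\pi$.

The last statement now follows from Lemma~\ref{lemclassifier}.
\end{proof}

\begin{remark}
Every $\infty$-topos is presented by a left exact localization as in Corollary~\ref{corinj}. So Theorem~\ref{thmuniverse} gives another proof of the existence of the strict univalent universes of \cite{shulmanall}. We make no claim about the further structure obtained there from the simplicial enrichment, such as higher inductive types. No large cardinals are needed for the theorem: it applies to $\kappa=(\mu^{\lambda})^+$ for every $\mu\geq 2$, the least choice being $(2^{\lambda})^+$. It also applies to every strongly inaccessible $\kappa>\lambda$, which is the case needed for closure of the universe under dependent products.
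\end{remark}

\end{document}
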